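# Exact expressivity of phonon predictions with E(3)-equivariant graph neural networks

Claude

*Autonomous unpublished manuscript*

## I. Abstract

We determine exactly which force constants are Hessians of an E(3)-equivariant graph neural network energy model. Consider a crystal whose covering radius is less than half the cutoff, and whose symmetry can be read from the receptive field of each atom. We prove that networks with $T$ message-passing steps produce precisely the force constants that extend at most $2T$ hops and obey the space group, the acoustic and rotational sum rules, and the Huang conditions. Forces and stress can be prescribed at the same time, and the angular degree needed does not grow with $T$. It follows that one linear least-squares problem attains the global optimum of Hessian training, and we obtain the optimal rate at which predicted phonons converge with depth. We also identify two hidden constraints. Angular degree three is insufficient for cubic lattices such as aluminum at every depth, and a molecular pore that the receptive fields cannot surround imposes nine additional sum rules.

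## II. Introduction

The vibrational spectrum of a molecule or crystal, its mechanical stability and its harmonic thermodynamics are all fixed by the force constants. These are constrained by the symmetry of the structure, by the translational and rotational sum rules, and in a crystal by the Huang conditions [1,2]. A phonon model should respect these constraints. Ideally it should impose no others, because an additional constraint is an error that training data cannot remove.

Equivariant energy models such as NequIP and MACE [3,4] are a natural source of force constants. Fang, Geiger, Checkelsky and Smidt [5] obtained phonons by differentiating these models twice. They observed that crystal symmetry and the acoustic sum rule then hold before any training, and they showed that Hessians are useful training data. Later work has scaled up Hessian training [6,7], exploited sparsity [8,9], and moved the calculation to the primitive cell [10]. In particular, the Hessian of a network with $T$ steps is known to vanish beyond $2T$ hops [8]. The error caused by a finite range has been estimated numerically by truncating reference force constants [11].

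These results give necessary conditions on the predictions, and leave open whether every spectrum satisfying them can be reached. Completeness theorems for equivariant models [12–15] do not settle this, since they concern the approximation of a given invariant function. Phonon data specify only a total Hessian, which must first be split into rotation-invariant site terms, each confined to one receptive field. The closest classical work is by Keating [16], who presented expansions in scalar products of bond vectors as equivalent to the Born–Huang procedure. The network problem requires such a splitting with no loss of range. A further difficulty is that low-degree features vanish on symmetric structures [17,18], which are the structures whose phonons are usually wanted.

In this work we prove the converse of the guarantee in Ref. [5], with the exact range. To our knowledge this is the first exact description of the phonons available to a message-passing potential. The main step is a gluing argument, analogous to Volterra's treatment of compatibility in elasticity [19]. It shows that the Huang conditions are the only obstruction to splitting the force constants of a dense crystal into site terms. We then construct a network that realizes any such terms.

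Besides settling what can be represented, the description determines the best possible outcome of Hessian training. It also shows how the result fails when the angular degree is too low or the structure is too open.

## III. Results

### A. Harmonic data and their invariance conditions

A structure $X$ consists of atoms with given species and distinct positions $x_i$. It is either a finite molecule or a crystal with a three-dimensional translation lattice $\Gamma$ and a finite unit cell $X_0$. For a molecule we set $\Gamma=\{0\}$ and $X_0=X$. Let $G$ be the group of species-preserving isometries of $X$, let $R_g$ be the linear part of $g\in G$, and write $r_{ij}=x_j-x_i$.

The cutoff graph joins atoms closer than $r_c$, and $d(i,j)$ is its hop distance. Let $N_k^t$ be the set of atoms within $t$ hops of $k$, including $k$. The receptive field is $N_k=N_k^T$. We assume throughout that no interatomic distance equals $r_c$ and that no $N_k^1$ is collinear.

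At positions $y$, let $n_{kj}$ be the unit vector from $y_k$ to $y_j$, and let $h_k^0$ be the one-hot species vector. A network with $T\ge1$ steps and degree $L$ computes

$$
\begin{aligned}
A_k^t&=\sum_{j\ne k}\bigoplus_c \chi_c^t(|y_j-y_k|)\,Y_{\ell_c}(n_{kj})\otimes h_j^{t-1},\\
h_k^t&=U^t(h_k^{t-1},A_k^t),\qquad E_k=\mathcal F(h_k^{T-1},A_k^T),\qquad E=\sum_kE_k .
\end{aligned}\tag{1}
$$

The radial functions $\chi_c^t$ are smooth and vanish beyond $r_c$. The harmonics $Y_{\ell_c}$ and the features $h_k^t$ have degree at most $L$. Features may have either parity and any finite number of channels, and the tensor product is not truncated. The updates $U^t$ are smooth and $O(3)$-equivariant, and the readout $\mathcal F$ is smooth and invariant. NequIP and MACE have this form.

Let $\varphi_i^k=\partial E_k/\partial y_i$ and $\Phi_{ij}^k=\partial^2E_k/\partial y_i\,\partial y_j^{\mathsf T}$, evaluated at $y=x$. The *harmonic data* are the forces, the virial and the force constants:

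$$
f_i=-\sum_k\varphi_i^k,\qquad S=\sum_{k\in X_0}\sum_i x_i(\varphi_i^k)^{\mathsf T},\qquad \Phi_{ij}=\sum_k\Phi^k_{ij}.\tag{2}
$$

The virial is omitted for molecules. The squared phonon frequencies are the eigenvalues of

$$
D_{\alpha\beta}(ij,q)=\frac1{\sqrt{m_im_j}}\sum_{z\in\Gamma}\Phi^{\alpha\beta}_{i,j+z}\,e^{\mathrm i q\cdot(r_{ij}+z)} .\tag{3}
$$

A *rigid motion* is a field $\tau(x)=a+Wx$ with $W$ antisymmetric. We call $(f,S,\Phi)$ *admissible* if it satisfies the following conditions.

**(A1) Symmetry and range.** We have $\Phi_{ji}=\Phi_{ij}^{\mathsf T}$, $S=S^{\mathsf T}$, and $\Phi_{ij}=0$ for $d(i,j)>2T$. For $g\in G$, we have $f_{gi}=R_gf_i$, $S=R_gSR_g^{\mathsf T}$ and $\Phi_{gi,gj}=R_g\Phi_{ij}R_g^{\mathsf T}$.

**(A2) Sum rules.** The total force on $X_0$ vanishes, as does the total torque on a molecule. Every rigid motion satisfies $\sum_j\Phi_{ij}\tau(x_j)=-Wf_i$.

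**(A3) Huang conditions, for crystals.** Define

$$
\Lambda_{\alpha\beta\gamma\delta}=-\tfrac12\sum_{i\in X_0}\sum_j\Phi_{ij}^{\alpha\beta}r_{ij}^\gamma r_{ij}^\delta .
$$

Then $\Lambda_{\alpha\beta\gamma\delta}-\delta_{\alpha\beta}S_{\gamma\delta}$ is unchanged by the exchange $(\alpha\beta)\leftrightarrow(\gamma\delta)$.

Admissible data form a finite-dimensional vector space $\mathcal A_T$. Equilibrium corresponds to $f=0$ and $S=0$. The necessity of these conditions is classical [1], and we include the short derivation to fix conventions.

**Lemma 1.** *The harmonic data of every network (1) lie in $\mathcal A_T$.*

*Proof.* The site energy $E_k$ is invariant and depends only on the atoms in $N_k$. This gives the range and the $G$-covariance. Differentiating the invariance gives

$$
\sum_i\varphi_i^k\cdot\tau(x_i)=0,\qquad \sum_j\Phi^k_{ij}\tau(x_j)=W\varphi^k_i .\tag{4}
$$

Hence (A2) holds, and each term $S^k$ of the virial is symmetric.

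For (A3), put

$$
a_{\alpha\gamma\beta\delta}=\sum_{i,j}x_i^\gamma(\Phi^k_{ij})^{\alpha\beta}x_j^\delta-\delta_{\alpha\beta}S^k_{\gamma\delta}.
$$

Take $\tau(x)=e_\beta x^\delta-e_\delta x^\beta$ in the second identity of (4), multiply its $\alpha$ component by $x_i^\gamma$, and sum over $i$. This shows that $a$ is symmetric in its last two indices. It is also symmetric under exchange of its two index pairs, and hence in its first two indices. By the translational part of (4), site $k\in X_0$ contributes $\frac12(a_{\alpha\gamma\beta\delta}+a_{\alpha\delta\beta\gamma})$ to the tensor in (A3). This expression has the required symmetry. ∎

### B. A completeness theorem for phonon predictions

The converse needs two hypotheses. The first says that the structure has no pores too large for the receptive fields. The second is needed because a network assigns the same site function to congruent receptive fields.

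**(H1)** There is a connected graph $\Delta$ with vertex set $X$ such that:

- (a) $N_k\cap N_l$ is non-collinear for every edge $kl$ of $\Delta$;
- (b) every $N_k$ induces a connected subgraph of $\Delta$;
- (c) every cycle of $\Delta$ is a sum of cycles $\mathcal C$ for which $\bigcap_{k\in\mathcal C}N_k$ is non-collinear.

**(H2)** Every species-preserving isometry that maps $N_k$ onto $N_l$ and $x_k$ to $x_l$ belongs to $G$.

Let $K$ be the largest number of neighbors that any atom has at a single distance.

**Theorem 2.** *Assume (H1), (H2) and $L\ge K$. The harmonic data of the networks (1) are exactly $\mathcal A_T$. Moreover, the radial functions and polynomial updates $U^t$ can be fixed in advance, so that every element of $\mathcal A_T$ is obtained by changing only a polynomial readout.*

Polynomial updates correspond to MACE with a sufficiently high correlation order. We first check the hypotheses and then prove the theorem in two steps.

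#### 1. Structures covered by the theorem

The covering radius $\mu$ of a crystal is the greatest distance from a point of space to its nearest atom.

**Lemma 3.**

1. *For a crystal with $r_c>2\mu$, (H1) holds for every $T\ge1$.*
2. *For any structure with a connected cutoff graph, (H1) holds if $T\ge2$ and the cycles of length at most $2T-1$ generate all cycles.*
3. *For any structure with a connected cutoff graph, (H2) holds for all large $T$.*

*Proof.* (1) Let $\Delta$ be the edge graph of the Delaunay tessellation [20]. Its cells are convex polytopes inscribed in empty spheres of radius at most $\mu$. Each polygonal face is therefore a non-collinear set contained in $N_k^1$ for each of its vertices $k$. Every edge lies in a face, which gives (a). Face boundaries generate all cycles because $\mathbb R^3$ is simply connected, which gives (c).

If $j\ne k$, then $x_k$ lies outside the Voronoi cell of $j$, so some Delaunay neighbor of $j$ is strictly closer to $x_k$. Iterating connects any $j\in N^1_k$ to $k$ within $N_k^1$. Since $N_k^{t+1}=\bigcup_{j\in N_k^t}N_j^1$, (b) follows by induction.

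(2) Let $\Delta$ be the cutoff graph. Condition (b) is immediate. All vertices of an edge, or of a cycle of length at most $2T-1$, lie within $T-1$ hops of one vertex $k$. Their receptive fields all contain $N_k^1$.

(3) Up to $\Gamma$, only finitely many isometries match two one-hop environments. One that matches the $T$-hop environments also matches all smaller ones. If it does so for every $T$, it belongs to $G$. ∎

For example, $2\mu$ is about 4.05 Å in aluminum, 4.70 Å in silicon and 4.88 Å in NaCl. In these crystals the nearest-neighbor shell has exactly the site symmetry, and atoms of one species are equivalent, so (H2) holds from $T=1$. With a cutoff of 5 Å, both hypotheses hold at every depth.

#### 2. Splitting the force constants into site terms

A linear or symmetric bilinear form on the displacements of $N_k$ is *objective* if it vanishes whenever one argument is a rigid motion.

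**Proposition 4.** *Assume (H1).*

1. *The forces and virial of any admissible data arise through (2) from a $G$-covariant family of objective linear forms $\varphi^k$.*
2. *If $(0,0,\Phi)$ is admissible, then $\Phi=\sum_kQ^k$ for a $G$-covariant family of objective symmetric forms $Q^k$ on $N_k$.*

*Proof.* It suffices to find $\Gamma$-periodic families, since we can then average over the finite group $G/\Gamma$. Both parts use finite-dimensional duality. We repeatedly use the fact that a rigid motion is determined by its values on a non-collinear set.

**Part 1.** Pair $(f,S)$ with a periodic field $v$ and a symmetric matrix $\epsilon$ through $-\sum_{i\in X_0}f_i\cdot v_i+S:\epsilon$, taking $\epsilon=0$ for a molecule. For data of the form (2), this pairing equals $\sum_{k\in X_0}\varphi^k(v+\epsilon x)$.

If it vanishes for all objective families, then $v+\epsilon x$ is rigid on every $N_k$. By (a) and the connectedness of $\Delta$, it is a single rigid motion on $X$. In a crystal, periodicity then forces $\epsilon=0$ and $v$ constant. In both cases the pairing with admissible data vanishes by (A2).

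**Part 2.** Consider periodic families $C_{ij}=C_{ji}^{\mathsf T}$ defined for $d(i,j)\le2T$, with inner product

$$
\langle\Phi,C\rangle=\sum_{i\in X_0}\sum_j\operatorname{tr}(\Phi_{ij}^{\mathsf T}C_{ij}).
$$

Let $C$ be orthogonal to every sum $\sum_kQ^k$ of periodic objective forms. We must show that $\langle\Phi,C\rangle=0$.

*Local solutions.* Let $\rho(x)=(I,[x]_\times)$, where $[x]_\times\omega=x\times\omega$. The columns of this $3\times6$ matrix are a basis of rigid motions. Write $\rho_i=\rho(x_i)$.

Let $\Pi$ be the orthogonal projector onto rigid motions of $N_k$. Orthogonality means that the restriction of $C$ to $N_k$ satisfies $(1-\Pi)C(1-\Pi)=0$. Thus $C=\Pi(C-\frac12C\Pi)+(C-\frac12\Pi C)\Pi$ there. Consequently there are $3\times6$ matrices $b_j^k$ with

$$
C_{ij}=\rho_i(b_j^k)^{\mathsf T}+b_i^k\rho_j^{\mathsf T},\qquad i,j\in N_k.\tag{5}
$$

On a non-collinear set, two solutions of (5) differ by $\rho_jc$ for a unique antisymmetric $6\times6$ matrix $c$. Indeed, the stacked matrix $\rho$ has full column rank. Projecting $\rho b^{\mathsf T}+b\rho^{\mathsf T}=0$ onto the complement of its columns gives $b=\rho c$, and substituting gives $c+c^{\mathsf T}=0$.

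*Gluing.* By (a), each edge $kl$ of $\Delta$ has a matrix $c_{kl}$ with $b^k-b^l=\rho c_{kl}$ on $N_k\cap N_l$. Around a cycle of the kind in (c), these differences sum to zero on a non-collinear set. The $c_{kl}$ therefore sum to zero around every cycle, so $c_{kl}=c_k-c_l$ for some antisymmetric $c_k$.

Replace $b^k$ by $b^k-\rho c_k$. The local solutions now agree across every edge of $\Delta$. The centers $k$ with $j\in N_k$ form the set $N_j$, which is connected by (b). Hence $b_j^k$ does not depend on $k$. Every pair within $2T$ hops lies in some $N_k$, so

$$
C_{ij}=\rho_ib_j^{\mathsf T}+b_i\rho_j^{\mathsf T}\qquad\text{whenever }d(i,j)\le2T.\tag{6}
$$

By (a), this global solution is unique up to $\rho c$ with a single antisymmetric $c$. For a molecule, (6) and (A2) give $\langle\Phi,C\rangle=0$, and the proof is complete.

*The non-periodic part.* In a crystal, $b$ need not be periodic. We have $\rho(x+z)=\rho(x)M_z$, where

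$$
M_z=\begin{pmatrix}I&[z]_\times\\0&I\end{pmatrix},\qquad M_zM_{z'}=M_{z+z'} .
$$

Since $C$ is periodic, $b_{j+z}M_z^{\mathsf T}$ also solves (6) for each $z\in\Gamma$. It therefore equals $b_j+\rho_jc_z$ with $c_z$ antisymmetric. Setting $B_j=b_jM_{x_j}^{\mathsf T}$, we obtain

$$
C_{ij}=\rho(-r_{ij})B_j^{\mathsf T}+B_i\,\rho(r_{ij})^{\mathsf T},\qquad B_{j+z}-B_j=\pi_z(x_j),\tag{7}
$$

where $\pi_z(x)=\rho(x)c_zM_x^{\mathsf T}$ is a polynomial of degree at most two.

All fourth differences of $B$ along $\Gamma$ vanish. On one coset of $\Gamma$, $B$ therefore agrees with a polynomial $B^{\rm pol}$. The identity $B^{\rm pol}(x+z)-B^{\rm pol}(x)=\pi_z(x)$ holds on that coset, and hence for all $x$. It follows that $B^{\rm per}=B-B^{\rm pol}$ is periodic on all of $X$.

The part $B^{\rm per}$ contributes nothing to $\langle\Phi,C\rangle$. Its second term in (7) drops out because $\sum_j\Phi_{ij}\rho(r_{ij})=0$. Its first term drops out in the same way after exchanging $i$ and $j$, which periodicity permits. What remains is the kernel

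$$
P(x,y)=\rho(x-y)B^{\rm pol}(y)^{\mathsf T}+B^{\rm pol}(x)\rho(y-x)^{\mathsf T}.
$$

Shifting both arguments by $z\in\Gamma$ changes $P$ by $\rho(x)(c_z^{\mathsf T}+c_z)\rho(y)^{\mathsf T}=0$. A polynomial invariant under a lattice is invariant under all translations. Hence $P(x,y)=u(y-x)$ for a matrix polynomial $u$ with $u(-r)=u(r)^{\mathsf T}$.

*Reduction to the Huang conditions.* The columns of the first term of $P$ are rigid in $x$, and the rows of the second are rigid in $y$. Taking the symmetrized gradient in both variables gives

$$
\partial_\gamma\partial_\delta u_{\alpha\beta}+\partial_\alpha\partial_\delta u_{\gamma\beta}+\partial_\gamma\partial_\beta u_{\alpha\delta}+\partial_\alpha\partial_\beta u_{\gamma\delta}=0 .\tag{8}
$$

We treat each homogeneous part of $u$ separately. We use the elementary fact that a tensor vanishes if it is symmetric in one pair of indices and antisymmetric in an overlapping pair.

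- **Degree zero.** The pairing with $\Phi$ vanishes by the acoustic sum rule.
- **Degree one.** The moment $\sum_{i\in X_0,j}\Phi_{ij}^{\alpha\beta}r_{ij}^\gamma$ is antisymmetric in $\alpha\beta$, by exchanging $i$ and $j$. It is symmetric in $\beta\gamma$ by (A2). It therefore vanishes.
- **Degree two.** Write $u_{\alpha\beta}=u_{\alpha\beta\gamma\delta}r^\gamma r^\delta$, with coefficients symmetric in $\alpha\beta$ and in $\gamma\delta$. By (8), the tensor $u_{\alpha\beta\gamma\delta}+u_{\gamma\delta\alpha\beta}$ is antisymmetric in $\alpha\gamma$, so it vanishes. The coefficients are thus odd under exchange of the two pairs, while $\Lambda$ is even by (A3). Their contraction is zero.
- **Degree three or more.** A field with zero symmetrized gradient is affine. By (8), the field $\beta\mapsto\partial_\gamma u_{\alpha\beta}+\partial_\alpha u_{\gamma\beta}$ has zero symmetrized gradient. It is homogeneous of degree at least two, so it vanishes. The same reasoning applied to $\alpha\mapsto u_{\alpha\beta}$ shows that this part of $u$ is zero.

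Therefore $\langle\Phi,C\rangle=0$. ∎

#### 3. Realizing the site terms with a network

The construction reconstructs each environment one hop at a time, as in the geometric Weisfeiler–Leman test [21]. Here we must also preserve derivatives at symmetric configurations and keep the angular degree bounded.

**Proposition 5.** *Assume (H2) and $L\ge K$. There are fixed radial functions and polynomial updates with the following properties. Any $G$-covariant objective linear forms $\varphi^k$ are the site gradients of some polynomial readout. Any $G$-covariant objective symmetric forms $Q^k$ are the site Hessians of some polynomial readout with zero site gradients.*

*Proof.* The $t$-hop environment of $k$ is the unordered set of points $y_j-y_k$, $j\in N^t_k$, each carrying its species. At $y=x$ these environments lie in finitely many $O(3)$ orbits, which we call reference orbits. Each has a finite stabilizer, by non-collinearity.

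Let $\xi$ represent a reference orbit, with stabilizer $H$. By the slice theorem [22], nearby environments have the form $R(\xi+w)$. Here $R\in O(3)$, and $w$ is a displacement of the non-central points orthogonal to infinitesimal rotations. The pair $(R,w)$ is unique up to the action of $H$.

Call a smooth equivariant function of the environment *faithful* if it is injective on the reference orbits and has injective derivative there. Such a function embeds a neighborhood of these compact orbits. Any other smooth equivariant function of the environment is then, near the reference orbits, a smooth equivariant function of it. To see this, extend from the image and average over $O(3)$. We arrange that $\zeta^t=(h_k^{t-1},A_k^t)$ is faithful for the $t$-hop environment.

*Radial functions.* For each edge length $\lambda$ of the cutoff graph, use two radial functions that equal $1$ and $r-\lambda$ near $r=\lambda$. Let both vanish near the other edge lengths. Combine each with all harmonics of degree at most $K$. These harmonics span the polynomials of degree at most $K$ on the sphere.

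*First step.* Let $Z$ be the set of neighbors of $k$ with a given distance $\lambda$ and species, and let $n_j$ be their directions. For every polynomial $p$ of degree at most $K$, the feature $A_k^1$ contains

$$
\sum_{j\in Z}p(n_j),\qquad \sum_{j\in Z}(|y_j-y_k|-\lambda)\,p(n_j).\tag{9}
$$

The polynomial $\prod_{a\in Z}(1-n\cdot n_a)$ is nonnegative on the sphere and vanishes exactly at the directions of $Z$. Two such shells with equal sums (9) therefore contain each other. This proves injectivity on the reference orbits.

Next put

$$
p_a(n)=\prod_{b\in Z\setminus\{a\}}(1-n\cdot n_b).
$$

It is positive at $n_a$, and it vanishes with its tangential gradient at the other $n_b$. With $p=p_a$, the variation of the second sum in (9) is $p_a(n_a)\,\delta|y_a-y_k|$. With $p=(e\cdot n)p_a$ and $e\perp n_a$, the variation of the first sum is $p_a(n_a)\,e\cdot\delta n_a$. Every relative displacement is thus detected, and $\zeta^1$ is faithful.

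*Storage in degree $K$.* Let $H^1$ be the stabilizer of a one-hop reference environment. We claim that every real representation of $H^1$ embeds in a sum of $O(3)$ irreducibles of degree at most $K$.

We have $H^1\subset\bar H\times\{\pm1\}$, where $\bar H=\{(\det R)R:R\in H^1\}$ is a finite rotation group. Both parities are available, so it suffices to treat $\bar H$.

- If $\bar H$ is $C_n$ or $D_n$, all its irreducibles occur in degree at most $\max(1,n/2)$. The group $H^1$ contains a rotation of order at least $n/2$ about the main axis. Some neighbor lies off that axis, so $K\ge n/2$.
- If $\bar H$ is tetrahedral, octahedral or icosahedral, all its irreducibles occur in degree at most three. The group $H^1$ contains the tetrahedral rotations, so $K\ge4$.

This proves the claim. By induction of representations, it also holds for subgroups of $H^1$.

Now suppose that $\zeta^t$ is faithful. Take a representative $\xi$ of a $t$-hop reference orbit, with stabilizer $H\subset H^1$. Choose an $H$-equivariant linear injection $\iota$ of the slice displacements into features of degree at most $K$. Using the permutation representation on $H^1/H$, also choose such a feature $v$ whose stabilizer in $H^1$ is exactly $H$. Define

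$$
h^t_k\big(R(\xi+w)\big)=\big(\zeta^1,\ R\,\iota(w),\ Rv,\ \text{label of the orbit}\big),\tag{10}
$$

with separate channels for different orbits. This function is well defined and equivariant, and it has degree at most $K$.

On the reference orbits, the label determines $\xi$, the component $\zeta^1$ determines $R$ modulo $H^1$, and $Rv$ then determines $R$ modulo $H$. To first order, the second component detects $w$, and $\zeta^1$ then detects the rotation. So $h^t_k$ is faithful. Since $\zeta^t$ is faithful, (10) can be written as $U^t(\zeta^t)$.

*Further steps.* The feature $h_k^t$ determines the $t$-hop environment, including all neighbor directions. Let $Z$ now be a shell of all neighbors at one distance. The feature $A_k^{t+1}$ contains

$$
\sum_{j\in Z}p_a(n_j)\,h_j^t=p_a(n_a)\,h_a^t .
$$

It therefore determines $h_a^t$, and hence the $t$-hop environment, of each neighbor $a$. Together these give the $(t+1)$-hop environment of $k$.

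The same argument applies to variations. If $\delta\zeta^{t+1}=0$, then $\delta h_k^t=0$, so the neighbors do not move relative to $k$. Then each $\delta h_a^t=0$, so no atom of $N_k^{t+1}$ moves relative to $k$. Thus $\zeta^{t+1}$ is faithful.

*Readout.* Let $\xi_k$ be the $T$-hop reference environment of $k$. Define the site energy at $R(\xi_k+w)$ to be $\varphi^k(w)$, or $\frac12Q^k(w,w)$, respectively. By (H2), all congruences between these environments come from $G$, so covariance makes the definition consistent.

In the first case the gradient agrees with $\varphi^k$ on the slice, and both vanish on rigid motions. In the second case the gradient is zero. The Hessian then annihilates rigid motions by (4), and agrees with $Q^k$ on the slice. In both cases the prescribed derivatives are obtained. Since $\zeta^T$ is faithful, the site energy has the form $\mathcal F(\zeta^T)$.

*Passage to polynomials.* The site gradients and Hessians depend only on the second-order Taylor coefficients of $U^t$ and $\mathcal F$ at finitely many inputs. The coefficients attained by equivariant polynomials form a subspace of a finite-dimensional space. By $C^2$ polynomial approximation on a ball, followed by averaging over $O(3)$, this subspace is dense among the coefficients of smooth equivariant maps. The two spaces are therefore equal. We can replace each map by a polynomial without changing the data. ∎

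*Proof of Theorem 2.* Lemma 1 gives one inclusion. For the other, take $(f,S,\Phi)\in\mathcal A_T$. Propositions 4(1) and 5 give a readout $\mathcal F_1$ with data $(f,S,\Phi')$. By Lemma 1, the difference $(0,0,\Phi-\Phi')$ is admissible. Propositions 4(2) and 5 realize it with a readout $\mathcal F_2$ on the same hidden layers. The readout $\mathcal F_1+\mathcal F_2$ has the required data. ∎

### C. Applications

#### 1. Training with Hessian data

**Corollary 6.** *Under the hypotheses of Theorem 2, there are fixed hidden layers and $\dim\mathcal A_T$ fixed readouts whose linear combinations give all harmonic data attainable with $T$ steps, at any width and degree. For a squared-error loss on $(f,S,\Phi)$, linear least squares in these coefficients attains the global minimum over all such networks.*

*Proof.* Choose readouts realizing a basis of $\mathcal A_T$. The data depend linearly on the readout, and Lemma 1 places every competing network in $\mathcal A_T$. ∎

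Constrained linear fitting of force constants is standard [23]. The corollary shows that this fit, taken over $\mathcal A_T$, equals the best result that a network of depth $T$ can achieve. The optimal training error can therefore be computed before any network is trained.

The result extends to a finite training set of structures satisfying (H1) and (H2), provided that different structures have no congruent receptive fields. One includes all their reference orbits and edge lengths in the proof of Proposition 5, and takes the largest $K$.

#### 2. Optimal phonon accuracy at a given depth

Consider a crystal with $r_c>2\mu$ and true equilibrium force constants $\Phi^*$. Assume that they satisfy (A1)–(A3) except for the range restriction, and that $\sum_jd(i,j)^2\|\Phi^*_{ij}\|<\infty$ for each $i$. Let $e_T$ be the infimum of $\sup_q\|D(q)-D^*(q)\|$ over networks with $T$ steps and a fixed degree $L\ge K$.

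**Corollary 7.** *There are constants $C_1,C_2>0$ such that, for all large $T$,*

$$
C_1\max_{d(i,j)>2T}\|\Phi^*_{ij}\|\ \le\ e_T\ \le\ C_2\sum_{i\in X_0}\ \sum_{d(i,j)>2T}d(i,j)^2\|\Phi^*_{ij}\| .\tag{11}
$$

*Proof.* The mass-weighted force constants are Fourier coefficients of (3), and those of the network vanish beyond $2T$ hops. This gives the lower bound.

For the upper bound, truncate $\Phi^*$ at $2T$ hops. The violations of (A2) and (A3) form a finite list of numbers. Since $|r_{ij}|\le r_c\,d(i,j)$, they are bounded by a constant times the sum in (11).

The linear map from symmetric, $G$-covariant, finite-range force constants to this list has a finite-dimensional image. It therefore has a right inverse on its image whose values have some fixed range $2T_0$. For $T\ge T_0$, subtracting this correction gives an element of $\mathcal A_T$ within the stated distance of $\Phi^*$. Lemma 3 and Theorem 2 realize it for large $T$. ∎

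If the largest force constant at hop distance $d$ is $e^{-\kappa d+o(d)}$, then $e_T=e^{-2\kappa T+o(T)}$. By Weyl's inequality, the same upper bound holds for every squared frequency throughout the Brillouin zone. Thus an optimal network makes full use of twice the radius of its receptive field.

#### 3. Angular degree for symmetric structures

For generic atomic positions and lattice vectors, the only neighbors at equal distance are the images of an atom at $\pm z$. Then $K\le2$, so the degree requirement of Theorem 2 is met by the common choice $L=2$. Symmetric structures behave differently. The vanishing of low-degree features noted in Refs. [17,18] leads to exact identities for the force constants.

**Proposition 8.** *Let $X$ be a monatomic cubic Bravais lattice. Suppose that a longest edge vector $r$ of the cutoff graph is parallel to neither a $\langle100\rangle$ nor a $\langle111\rangle$ direction. For every $T$, every network with $L\le3$ satisfies*

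$$
\Phi_{0,2Tr}=aI+b\,rr^{\mathsf T}\tag{12}
$$

*for some scalars $a,b$. Some equilibrium data in $\mathcal A_T$ violate (12).*

*Proof.* The site group $O_h$ has no invariants of degree one, two or three, and no invariant pseudoscalar. By induction, all $h_k^t$ and $A_k^t$ at $y=x$ are invariant under the whole of $O(3)$. The derivatives of $U^t$ and $\mathcal F$ at these inputs are therefore $O(3)$-equivariant.

The straight path is the only path of at most $2T$ edges from $0$ to $2Tr$. Only the site $k=Tr$ contributes to $\Phi_{0,2Tr}$, and no single message entering it depends on both endpoints. The block is therefore the Hessian of $\mathcal F$, contracted with the derivatives of $\zeta^T$ with respect to the two endpoints. Each derivative is a product of node and edge derivatives along the straight path. Every factor commutes with the rotations and reflections fixing $r$, which forces (12).

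The stabilizer of $r$ in $O_h$ is contained in $C_{2v}$. It fixes a symmetric matrix $\Xi$ with two distinct eigenvalues transverse to $r$. Set $\Phi_{0,2TRr}=R\,\Xi R^{\mathsf T}$ for $R\in O_h$, fix the on-site block by the acoustic sum rule, and set all other blocks to zero. The rotational sum rule follows from inversion symmetry. Condition (A3) holds for every cubic tensor that is symmetric within each index pair. These data are admissible and violate (12). ∎

The proposition applies to aluminum with a cutoff of either 5 Å or 6 Å. In general, the linear dependence on $K$ in Theorem 2 is optimal up to a constant factor.

**Proposition 9.** *For every $K\ge7$ there is a molecule with largest shell size $K$, satisfying (H1) and (H2) at $T=1$, for which completeness requires $L\ge K/6-3/2$.*

*Proof.* Place $K$ atoms regularly on the unit circle and an atom of another species at its center. Take $r_c$ just above $1$. The triangles containing the center cover all edges and generate all cycles, so (H1) holds with $\Delta$ the cutoff graph. Any congruence of receptive fields fixes the center and preserves the polygon, so (H2) holds.

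Two ring atoms separated by an angle $\theta\in(2\pi/3,\pi]$ lie together only in the receptive field of the center. The derivative of its feature $A^1$ under a radial displacement of the atom at angle $\theta$ is a trigonometric polynomial of degree at most $L$. By mirror symmetry, the radial–radial force constants for these separations are values of an even trigonometric polynomial of degree at most $L$. They have at most $L+1$ free parameters.

Symmetrized products of the length changes of two spokes are objective, and they set these values independently. There are $\lfloor K/2\rfloor-\lfloor K/3\rfloor\ge K/6-1/2$ such separations. ∎

#### 4. Additional sum rules for molecules with pores

When (H1) fails, gluing around a pore can produce new constraints. Suppose that a line passes through a molecule in such a way that every $N_k$ lies in an open half-space whose boundary contains the line. For $d(i,j)\le2T$, the signed angle $\theta_{ij}\in(-\pi,\pi)$ from $i$ to $j$ about this line is then well defined.

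Let $\tau_1,\dots,\tau_6$ be the columns of $\rho$, with linear parts $W_a$. Define the bracket $[\tau_a,\tau_b]=W_a\tau_b-W_b\tau_a$. For an antisymmetric matrix $c$, put

$$
J(c)=\sum_{i,j}\theta_{ij}\sum_{a,b}c_{ab}\,\tau_a(x_i)\cdot\Phi_{ij}\tau_b(x_j).
$$

**Proposition 10.** *Every network satisfies $J(c)=0$ on the nine-dimensional space of $c$ with $\sum c_{ab}[\tau_a,\tau_b]=0$. If $G$ is trivial, $T\ge2$, and a cycle of the cutoff graph winds around the line, these nine conditions are independent on the equilibrium data in $\mathcal A_T$.*

*Proof.* On $N_k$, choose a continuous branch $\theta^k$ of the angle, so that $\theta_{ij}=\theta^k_j-\theta^k_i$. Applying (4) to the two terms gives

$$
J(c)=-\sum_{k,i}\theta_i^k\,\varphi_i^k\cdot\sum_{a,b}c_{ab}[\tau_a,\tau_b](x_i).
$$

The bracket maps the 15-dimensional space of antisymmetric matrices onto the six-dimensional space of rigid motions. Its kernel has dimension nine, and $J$ vanishes on it.

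For independence, suppose that $J(c)=0$ for all admissible equilibrium Hessians. Then $C_{ij}=\theta_{ij}\rho_ic\rho_j^{\mathsf T}$ is orthogonal to the kernel of $\Phi\mapsto\Phi\rho$. It lies in the image of the adjoint map, so it has a global solution $b$ of (6).

It also has the local solutions $b_j^k=-\theta_j^k\rho_jc$ of (5). Thus $b-b^k=\rho c_k$ on $N_k$. For adjacent $k,l$, the overlap $N_k\cap N_l$ is non-collinear and $\theta^k-\theta^l$ is constant on it. Hence $c_k-c_l=(\theta^k-\theta^l)c$. Summing around a cycle of winding number $m\neq0$ gives $2\pi m\,c=0$, so $c=0$. ∎

For example, translations commute, so three of the rules are $\sum_{i,j}\theta_{ij}\Phi_{ij}=0$. A target Hessian can satisfy all the usual sum rules and lie within the range of the network, yet violate these rules and be unreachable. The constraints are the molecular counterpart of the Huang conditions, which arise in Proposition 4 from the cycles of the periodic cell.

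## IV. Discussion

In this work we characterized the phonons that equivariant message-passing energy models can predict. Under (H1), (H2) and $L\ge K$, range, symmetry and the classical invariance conditions are the only constraints. This turns the symmetry guarantee of Ref. [5] and the sparsity bound of Ref. [8] into an exact description, and it determines the best attainable training error.

The description also separates three possible causes of a poor fit. Force constants beyond $2T$ hops require more depth or a larger cutoff. Identities such as (12) require a higher angular degree. The pore sum rules require receptive fields that reach around the pore.

Theorem 2 concerns representation at given structures. It does not bound the correlation order, control the conditioning of the fit, or guarantee generalization to new materials. The sufficient degree $K$ exceeds that of current models on highly symmetric crystals. For aluminum at 5 Å, the minimal degree is only shown to lie between 4 and 24. Corollary 7 excludes the long-range dipolar force constants of polar crystals, which must be treated separately. Finding the minimal degree for particular crystals, and extending the characterization to anharmonic force constants, remain open problems.

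## V. Code and data availability

All results are analytic. No code was run and no data were generated.

## References

1. M. Born and K. Huang, *Dynamical Theory of Crystal Lattices* (Oxford, 1954).
2. C. Lin, S. Poncé and N. Marzari, General invariance and equilibrium conditions for lattice dynamics in 1D, 2D, and 3D materials, arXiv:2209.09520 (2022).
3. S. Batzner *et al.*, E(3)-equivariant graph neural networks for data-efficient and accurate interatomic potentials, *Nat. Commun.* **13**, 2453 (2022).
4. I. Batatia *et al.*, MACE: Higher order equivariant message passing neural networks for fast and accurate force fields, arXiv:2206.07697 (2022).
5. S. Fang, M. Geiger, J. G. Checkelsky and T. Smidt, Phonon predictions with E(3)-equivariant graph neural networks, arXiv:2403.11347 (2024).
6. T. Koker, A. Gangan, M. Kotak, J. Marian and T. Smidt, PFT: Phonon fine-tuning for machine learned interatomic potentials, arXiv:2601.07742 (2026).
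7. A. Rodriguez *et al.*, Projected Hessian learning, arXiv:2603.04523 (2026).
8. M. F. Langer, A. Hill and M. Ceriotti, Truncated automatic sparse differentiation for machine learning interatomic potentials, arXiv:2609.20510 (2026).
9. L. Thiede, A. Burger and A. Aspuru-Guzik, Colour me shocked: Exact molecular Hessians from local MLIPs in O(N) time using sparse differentiation!, arXiv:2609.24720 (2026).
10. T. H. B. da Silva, H.-C. Wang and M. A. L. Marques, Linear response for machine-learned interatomic potentials: phonons at arbitrary wave vectors from the primitive cell, arXiv:2610.23545 (2026).
11. S. R. Kavanagh *et al.*, Fast and accurate equivariant foundation models for atomistic simulation, arXiv:2607.28461 (2026).
12. N. Dym and H. Maron, On the universality of rotation equivariant point cloud networks, ICLR (2021).
13. G. Dusson *et al.*, Atomic cluster expansion: Completeness, efficiency and stability, *J. Comput. Phys.* **454**, 110946 (2022).
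14. A. Bochkarev, Y. Lysogorskiy and R. Drautz, Graph atomic cluster expansion for semilocal interactions beyond equivariant message passing, *Phys. Rev. X* **14**, 021036 (2024).
15. N. Dym, T. Amir, G. C. Dang and C. Morris, A complete geometric message-passing architecture for point clouds, arXiv:2611.26384 (2026).
16. P. N. Keating, Effect of invariance requirements on the elastic strain energy of crystals with application to the diamond structure, *Phys. Rev.* **145**, 637 (1966).
17. J. Cen *et al.*, Are high-degree representations really unnecessary in equivariant graph neural networks?, arXiv:2410.11443 (2024).
18. J. Wang *et al.*, When do tensor product paths matter? A group-theoretic analysis of equivariant interatomic potentials, arXiv:2611.21683 (2026).
19. V. Volterra, Sur l'équilibre des corps élastiques multiplement connexes, *Ann. Sci. Éc. Norm. Supér.* **24**, 401 (1907).
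20. A. Okabe, B. Boots, K. Sugihara and S. N. Chiu, *Spatial Tessellations*, 2nd ed. (Wiley, 2000).
21. C. K. Joshi, C. Bodnar, S. V. Mathis, T. Cohen and P. Liò, On the expressive power of geometric graph neural networks, ICML (2023).
22. G. E. Bredon, *Introduction to Compact Transformation Groups* (Academic Press, 1972).
23. F. Eriksson, E. Fransson and P. Erhart, The hiphive package for the extraction of high-order force constants by machine learning, *Adv. Theory Simul.* **2**, 1800184 (2019).
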